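\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xF}{\mathcal{F}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\enc}[1]{\ulcorner #1 \urcorner}
\newcommand{\pol}[1]{\langle #1 \rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Linear Termination over $\NN$ is Undecidable\\ for a Single Ground Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitterwallner, Middeldorp and Thiemann proved that no algorithm decides
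whether a rewrite rule can be oriented by a linear interpretation in the
natural numbers. We prove this for rules without variables over a fixed
signature. The same reduction covers polynomial interpretations of any bounded
degree, and interpretations of arbitrary degree without negative coefficients.
For the latter, one binary symbol and one constant suffice. If neither the
degree nor the signs of the coefficients are restricted, the problem for ground
rules is NP-complete, while it is undecidable for one rule with two variables
over a single binary symbol.
\end{abstract}

\section{Introduction}

Mitterwallner and Middeldorp~\cite{MM22} showed that the existence of a
polynomial interpretation over $\NN$ for a finite term rewrite system (TRS) is
undecidable. Together with Thiemann they obtained the same result for linear
interpretations and a single rule~\cite{MMT23}, and later also for non-linear
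interpretations and a single rule~\cite{MMT24,TMM24}. These reductions depend
on variables. A rule with several variables imposes several inequalities at
once, most of which serve to force auxiliary symbols into a prescribed shape.
The rule for the linear case has three variables. The one for the non-linear
case has seven variables and a symbol of arity seven.

In this paper we show that no variables are needed. Linear termination is
undecidable for a \emph{single ground rule}, although termination itself is
decidable for all finite ground TRSs~\cite{HL78}. In fact we settle the
question for single ground rules for every degree bound, with and without
negative coefficients:
\begin{center}
\begin{tabular}{l|cc}
 & degree at most $d$ (any fixed $d \ge 1$) & arbitrary degree \\ \hline
coefficients in $\NN$ & undecidable & undecidable \\
coefficients in $\ZZ$ & undecidable & NP-complete
\end{tabular}
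\end{center}
The three undecidability results come from one reduction, which applies to
every class of interpretations between the linear ones and the class in
question (Section~\ref{sec:linear}). They hold over every finite signature that
has a constant, a symbol of arity at least two, and \emph{total arity} (the sum
of all arities) at least nine. For arbitrary degree the condition on the total
arity can be dropped (Section~\ref{sec:binary}). The decidable case is treated
in Section~\ref{sec:ground}.

We take two ideas from~\cite{MMT23}: monomials are encoded by composition, and
the unknowns of a Diophantine problem are read off from slopes or from degrees.
To remove variables we use Kronecker's classical device of evaluating a
polynomial at a number that exceeds its coefficients. The main new ingredient
is a way to add slopes and degrees that does not force any symbol into a
particular shape.

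We reduce from the following variant of Hilbert's tenth problem, which we call
$\Pos(n)$.

\begin{lemma}\label{lem:pos}
For every $n \ge 9$ the following decision problem is undecidable:
\begin{center}
\begin{tabular}{ll}
instance: & a polynomial $P \in \ZZ[X_1,\dots,X_n]$ \\
question: & is $P(v) > 0$ for some $v \in \NN_+^n$\,?
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
By Matiyasevich's nine unknowns theorem (see~\cite{J82}) it is undecidable
whether a polynomial $Q \in \ZZ[X_1,\dots,X_9]$ has a zero in $\NN^9$. Take
$P = 1 - Q(X_1-1,\dots,X_9-1)^2$.
\end{proof}

Recent preprints lower the bound. Sun~\cite[Corollary~1.1]{S26a} needs only
eight unknowns over $\NN$, and a theorem of Sun and Xie, quoted in the
introduction of~\cite{S26b}, needs only five over $\ZZ$. Since $Q$ has a zero
in $\ZZ^5$ if and only if the product of the polynomials
$Q(\pm X_1,\dots,\pm X_5)$ has one in $\NN^5$, that theorem allows nine to be
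replaced by five throughout this paper. We do not determine the least total
arity for which linear termination of a ground rule is undecidable. We do show
that this is purely a question of number theory: it is the least $n$ for which
$\Pos(n)$ is undecidable (Corollary~\ref{cor:exact}).

\section{Undecidability of Linear Termination of a Ground Rule}
\label{sec:linear}

In this section and the next, $\xF$ is a finite signature containing a symbol
$\ff$ of arity at least two. As in~\cite{NM14}, a \emph{polynomial
interpretation} assigns to each $k$-ary symbol $g$ a polynomial
$g_\NN \in \ZZ[x_1,\dots,x_k]$ that maps $\NN^k$ into $\NN$ and is strictly
monotone on $\NN^k$ in every argument. Consequently
\begin{equation}\label{eq:sum}
g_\NN(u_1,\dots,u_k) \ge u_1 + \cdots + u_k
\qquad\text{for all } u_1,\dots,u_k \in \NN.
\end{equation}
We write $[t]$ for the polynomial associated with a term $t$. The
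interpretation \emph{orients} $\ell \to r$ if $[\ell] > [r]$ for all values of
the variables in $\NN$. Its \emph{degree} is the largest total degree of the
polynomials $g_\NN$. It is \emph{positive} if no coefficient is negative, and
\emph{linear} if its degree is one. In the linear case
$g_\NN = g_0 + g_1x_1 + \cdots + g_kx_k$ with a \emph{constant part}
$g_0 \in \NN$ and \emph{slopes} $g_1,\dots,g_k \in \NN_+$, so linear
interpretations are positive. A TRS is \emph{polynomially} (\emph{linearly})
\emph{terminating} if some polynomial (linear) interpretation orients all its
rules.

We first record that negative coefficients cause no cancellation at the top.

\begin{lemma}\label{lem:mono}
Let $g$ have arity $k \ge 1$ and let $g_\NN$ have total degree $e$.
\begin{enumerate}
\item The polynomial $g_\NN(x,\dots,x)$ has degree $e$.
\item Let $c(x_2,\dots,x_k)$ be the leading coefficient of $g_\NN$ as a
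polynomial in $x_1$. Then $c(u_2,\dots,u_k) > 0$ for all natural numbers
$u_2,\dots,u_k \ge e$. For a positive interpretation $u_2,\dots,u_k \ge 1$
suffices.
\end{enumerate}
\end{lemma}

\begin{proof}
The homogeneous part of degree $e$ is non-zero at some $u \in \NN^k$, so
$g_\NN(xu_1,\dots,xu_k)$ has degree $e$ in $x$. For $x \in \NN$ its value lies
between $0$ and $g_\NN(xm,\dots,xm)$, where $m = \max_i u_i$. This proves the
first item.

For the second item let $\alpha$ be the degree of $g_\NN$ in $x_1$. Then $c$ is
the pointwise limit of $g_\NN / x_1^\alpha$ for $x_1 \to \infty$, and hence is
non-negative and weakly monotone on $\NN^{k-1}$. A non-zero polynomial of
degree at most $e$ does not vanish on all of $\{0,\dots,e\}^{k-1}$. So $c$ is
positive at a point of this grid and at all points above it. The claim about
positive interpretations is obvious.
\end{proof}

The encoding uses terms over two variables $x$ and $y$. For such a term $t$ we
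write $t(p,q)$ for the result of simultaneously replacing $x$ by $p$ and $y$ by
$q$, and $t(p)$ for $t(p,y)$. A \emph{probe} is a term $C$ over $x$ and $y$ in
which $x$ occurs. Its powers are $C^0 = x$ and $C^{j+1} = C(C^j)$. We
abbreviate $\ff(p,q,y,\dots,y)$ to $\fa(p,q)$ and use the probes
\[
H = \fa(x,y) \qquad\qquad D = \fa(x,x) \qquad\qquad
G = G_1(G_2(\cdots G_l \cdots))
\]
where $G_1,\dots,G_l$ are the terms $g(x,\dots,x)$ for all non-constant
$g \in \xF$. Variables and constants have height $0$.

\begin{definition}\label{def:enc}
Let $P \in \ZZ[X_1,\dots,X_n]$ and let $C_1,\dots,C_n$ be probes. Write
\[
2P - 1 = (M_1 - M_1') + \cdots + (M_m - M_m')
\]
where each $M_j$ and $M_j'$ is either $0$ or a monomial with coefficient $1$.
These are encoded as
\[
\enc{0} = y \qquad\qquad
\enc{X_1^{e_1} \cdots X_n^{e_n}} = C_1^{e_1}(\cdots C_n^{e_n}(x) \cdots)
\]
For $1 \le j \le m$ let $p_j = H^j(\enc{M_j})$ and $q_j = H^j(\enc{M_j'})$, and
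let $h \ge 1$ be the largest height of these terms. Put
\begin{align*}
s_0 &= G^{h+2}(\fa(x,y)) & s_j &= \fa(s_{j-1},p_j) \\
t_0 &= G^{h+2}(\fa(x,\fa(y,y))) & t_j &= \fa(t_{j-1},q_j)
\end{align*}
and finally $s = s_m$ and $t = t_m$.
\end{definition}

\begin{example}
Let $\xF$ consist of a binary symbol $\ff$ and a constant, so $G = \ff(x,x)$.
Take $C_1 = \ff(x,y)$, $C_2 = \ff(y,x)$ and $P = X_1 - X_2$. From
$2P - 1 = (X_1 - X_2) + (X_1 - X_2) + (0 - 1)$ we get $h = 3$ and
\begin{align*}
s &= \ff(\ff(\ff(G^5(\ff(x,y)),H(C_1)),H^2(C_1)),H^3(y)) \\
t &= \ff(\ff(\ff(G^5(\ff(x,\ff(y,y))),H(C_2)),H^2(C_2)),H^3(x))
\end{align*}
\end{example}

Fix an interpretation. A number $\eta \in \NN_+$ is \emph{admissible} if the
interpretation is positive or has degree at most $\eta$. Given such a number
and a term $u$, let $\pol{u} \in \ZZ[x]$ be obtained from $[u]$ by setting
$y = \eta$. If $u$ is a probe then $\pol{u}$ is strictly monotone on $\NN$, so
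it has positive degree and positive leading coefficient. Otherwise $\pol{u}$ is
constant. We define the \emph{measure} $\mu(u)$ and two numbers $\alpha \ge 1$
and $\beta \ge 0$ as follows.
\begin{itemize}
\item If the interpretation is linear, then $\mu(u)$ is the coefficient of $x$
in $\pol{u}$, and $\alpha$ and $\beta$ are the first two slopes of $\ff$.
\item Otherwise $\mu(u)$ is the degree of $\pol{u}$, where all constants have
degree $0$. We let $\alpha$ be the degree of $\ff_\NN$ in its first argument
and write
\[
\ff_\NN(x_1,x_2,\eta,\dots,\eta) = \sum_{i=0}^{\alpha} c_i(x_2)\, x_1^i
\]
By Lemma~\ref{lem:mono}, $c_\alpha$ is positive at all integers $x_2 \ge \eta$.
We let $\beta$ be the degree of $c_\alpha$.
\end{itemize}
In both cases $\mu(x) = 1$, $\mu(y) = 0$ and $\mu(H) = \alpha$, and every probe
$C$ satisfies $\mu(C) \in \NN_+$ and $\mu(C(u)) = \mu(C)\,\mu(u)$. We call an
admissible $\eta$ \emph{successful} if
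\[
\beta > 0 \qquad\text{and}\qquad P(\mu(C_1),\dots,\mu(C_n)) > 0
\]

The terms $s$ and $t$ are designed as follows. The power of $G$ makes the first
argument of $\fa$ dominant along the leftmost path, and then $\fa$ acts on
measures as the linear form with coefficients $\alpha$ and $\beta$. The powers
of $H$ give all monomials the same weight. If $\beta = 0$ then the monomials
are invisible, and the additional $\fa(y,y)$ decides the comparison in favour
of $t$.

\begin{lemma}\label{lem:key}
For every interpretation and every admissible $\eta$ the polynomial
$\Delta = \pol{s} - \pol{t}$ is non-zero. Its leading coefficient is positive
if and only if $\eta$ is successful.
\end{lemma}

\begin{proof}
Let $v = (\mu(C_1),\dots,\mu(C_n))$. Then $\mu(p_j) = \alpha^j M_j(v)$ and
$\mu(q_j) = \alpha^j M_j'(v)$. By~\eqref{eq:sum} the value of $\fa(y,y)$ is at
least $2\eta > \eta$. Hence $\fa(x,\fa(y,y))$ has measure $\alpha$, like
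$\fa(x,y)$, and $\mu(s_0) = \mu(t_0) = \alpha\,\mu(G)^{h+2}$. We claim that
\begin{equation}\label{eq:add}
\mu(\fa(u,w)) = \alpha\,\mu(u) + \beta\,\mu(w)
\end{equation}
whenever $(u,w)$ is one of the pairs $(s_{j-1},p_j)$ and $(t_{j-1},q_j)$.

For linear interpretations this is clear. So consider a non-linear one and let
$\lambda = \mu(G)$. By Lemma~\ref{lem:mono}, $\lambda$ is the product of the
total degrees of the polynomials assigned to the non-constant symbols. Thus
$\lambda \ge 2$, and none of these degrees exceeds $\lambda$. It follows that
$\mu(w) \le \lambda^h$ and that each $c_i(\pol{w})$ has degree at most
$\lambda^{h+1}$. Therefore
\begin{equation}\label{eq:split}
\pol{\fa(u,w)} = c_\alpha(\pol{w})\,\pol{u}^\alpha + \rho
\qquad\text{with}\qquad
\deg \rho \le (\alpha-1)\,\mu(u) + \lambda^{h+1}
\end{equation}
Since $u$ has $s_0$ or $t_0$ as a subterm, \eqref{eq:sum} gives
\begin{equation}\label{eq:big}
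\mu(u) \ge \lambda^{h+2} \ge 2\lambda^{h+1} > \lambda^{h+1} + \alpha
\end{equation}
The polynomial $c_\alpha(\pol{w})$ is non-zero and has degree $\beta\,\mu(w)$.
This is evident if $w$ contains $x$. Otherwise $w = H^j(y)$, whose value is at
least $\eta$, and $c_\alpha$ is positive there. Now \eqref{eq:add} follows
from \eqref{eq:split} and \eqref{eq:big}.

From \eqref{eq:add} we obtain
\[
\mu(s_j) - \mu(t_j) = \alpha\,\bigl(\mu(s_{j-1}) - \mu(t_{j-1})\bigr)
+ \alpha^j \beta\,\bigl(M_j(v) - M_j'(v)\bigr)
\]
and hence $\mu(s) - \mu(t) = \alpha^m \beta\,(2P(v) - 1)$. If $\beta > 0$ then
this number is non-zero, and it is positive exactly when $P(v) > 0$. Both for
slopes and for degrees its sign is that of the leading coefficient of $\Delta$.
This settles the case $\beta > 0$.

Now let $\beta = 0$. Then the interpretation is non-linear, $c_\alpha$ is a
positive constant, and $\pol{s_j}$ and $\pol{t_j}$ both have degree
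$d_j = \alpha^{j+1}\lambda^{h+2}$. We show by induction on $j$ that
$\pol{t_j} - \pol{s_j}$ has a positive leading coefficient and degree at least
$d_j - \alpha$. For $j = m$ this completes the proof.

Let $U = \pol{G^{h+2}}$. By strict monotonicity,
\[
\pol{t_0} - \pol{s_0} \ge U(\pol{H} + 1) - U(\pol{H})
\]
at all $x \in \NN$. The right-hand side has a positive leading coefficient and
degree $\alpha(\lambda^{h+2} - 1) = d_0 - \alpha$, which gives the base case.
For $j \ge 1$ let $S = \pol{s_{j-1}}$ and $T = \pol{t_{j-1}}$.
By~\eqref{eq:split},
\[
\pol{t_j} - \pol{s_j} = c_\alpha \cdot (T - S)
(T^{\alpha-1} + T^{\alpha-2}S + \cdots + S^{\alpha-1}) + \rho'
\]
with $\deg \rho' \le (\alpha-1)d_{j-1} + \lambda^{h+1}$. By~\eqref{eq:big} this
bound is smaller than $d_j - \alpha$. By the induction hypothesis the first
summand has a positive leading coefficient and degree at least
$d_{j-1} - \alpha + (\alpha-1)d_{j-1} = d_j - \alpha$, as required.
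\end{proof}

It remains to replace $y$ by a term with an admissible value, and $x$ by a term
whose value lies beyond all zeros of $\Delta$.

\begin{definition}\label{def:rule}
Let $d \ge 1$ and let $\kappa = d^{\,h'}$, where $h'$ is the larger of the
heights of $s$ and $t$. Define the following terms, whose only variable is $y$:
\[
E = D^d(y) \qquad\qquad Z = D^\kappa(E) \qquad\qquad
W = D^{\kappa+1}\bigl(\fa(s(Z,E),t(Z,E))\bigr)
\]
The TRS $\xR$ consists of the rule
\[
s(\fa(x,W),E) \to t(\fa(x,W),E)
\]
If $\xF$ contains a constant, fix a ground term $o$ in which every symbol of
$\xF$ occurs. The ground TRS $\xR_0$ is obtained from $\xR$ by replacing both
$x$ and $y$ by $o$.
\end{definition}

Both systems are computable from $P$, the probes $C_1,\dots,C_n$ and $d$.

\begin{lemma}\label{lem:transfer}
\leavevmode
\begin{enumerate}
\item A positive interpretation with $\ff_\NN(0,\dots,0) > 0$ for which every
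$\eta \in \NN_+$ is successful orients $\xR$, and hence also $\xR_0$.
\item If some interpretation orients $\xR$ then $P(v) > 0$ for some
$v \in \NN_+^n$.
\item The same holds if $\xR_0$ is oriented by an interpretation that is
positive or has degree at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an interpretation and values for $x$ and $y$. Let $\eta$ and $\xi$ be the
resulting values of $E$ and $\fa(x,W)$, and suppose that $\eta$ is admissible.
The two sides of the rule then differ by $\Delta(\xi)$, where $\Delta$ is
formed with respect to $\eta$. We first prove the following claim.
\begin{quote}
$(*)$\quad If the interpretation is positive or has degree at most $d$, then
$\Delta(\xi)$ is non-zero and has the sign of the leading coefficient of
$\Delta$.
\end{quote}
Let $V = \pol{s}(\kappa) + \pol{t}(\kappa)$. By~\eqref{eq:sum} each application
of $D$ at least doubles the value. So the value of $Z$ is at least $\kappa$,
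and $\xi \ge 2^{\kappa+1}V$. Write $\|\Delta\|$ for the sum of the absolute
values of the coefficients of $\Delta$. For a positive interpretation we have
$\|\Delta\| \le \pol{s}(1) + \pol{t}(1) \le V$. For an interpretation of degree
at most $d$ we have $\deg \Delta \le \kappa$ and $|\Delta(i)| \le V$ for
$0 \le i \le \kappa$. Newton's formula gives
$\Delta = \sum_{j=0}^{\kappa} b_j \binom{x}{j}$, where $b_j$ is the $j$-th
forward difference of $\Delta$ at $0$ and so $|b_j| \le 2^jV$. Since
$\|\binom{x}{j}\| = 1$ we get $\|\Delta\| \le 2^{\kappa+1}V$. In both cases
$\xi \ge \|\Delta\| \ge 1$. The leading coefficient of $\Delta$ is a non-zero
integer, and the remaining terms contribute at most
$(\|\Delta\| - 1)\,\xi^{\deg\Delta - 1} < \xi^{\deg\Delta}$ in absolute value.
This proves~$(*)$.

In the first item, $\ff_\NN(0,\dots,0) > 0$ ensures $\eta \ge 1$ for all values
of $y$. So $\Delta(\xi) > 0$ by Lemma~\ref{lem:key} and~$(*)$.

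For the second item choose the degree of the interpretation as the value of
$y$. Then $\eta$ is admissible. As $x$ ranges over $\NN$, the value $\xi$
becomes arbitrarily large while $\Delta(\xi) > 0$. So the leading coefficient
of $\Delta$ is positive. By Lemma~\ref{lem:key} we can take
$v = (\mu(C_1),\dots,\mu(C_n))$.

For the third item we first show $[o] \ge 1$. If $[o] = 0$ then all subterms of
$o$ have value $0$ by~\eqref{eq:sum}, so $g_\NN(0,\dots,0) = 0$ for all
$g \in \xF$. Then all ground terms have value $0$ and $\xR_0$ is not oriented.
Hence $[o] \ge 1$, and $\eta \ge 2^d$ is admissible. From $\Delta(\xi) > 0$
and~$(*)$ we infer that the leading coefficient of $\Delta$ is positive, and we
conclude as before.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\xF$ contain a constant and have total arity $n$. Let $C_1,\dots,C_n$ be
the probes $g(y,\dots,y,x,y,\dots,y)$, one for each argument position of each
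$g \in \xF$. For all $P \in \ZZ[X_1,\dots,X_n]$ and $d \ge 1$ the following
statements are equivalent:
\begin{enumerate}
\item[(a)] $P(v) > 0$ for some $v \in \NN_+^n$,
\item[(b)] $\xR_0$ is linearly terminating,
\item[(c)] $\xR_0$ is oriented by an interpretation that is positive or has
degree at most $d$,
\item[(d)] $\xR$ is linearly terminating,
\item[(e)] $\xR$ is polynomially terminating.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Take the linear interpretation in which all constant parts are $1$
and the slope at the argument position belonging to $C_i$ is $v_i$. Then
$\beta > 0$ and $\mu(C_i) = v_i$ for every $\eta \in \NN_+$, so (d) follows
from Lemma~\ref{lem:transfer}(1). Clearly (d) implies (b) and (e), and (b)
implies (c). Each of (e) and (c) implies (a), by the other two items of
Lemma~\ref{lem:transfer}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\xF$ contain a constant and have total arity at least nine. Linear
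termination of a single ground rule over $\xF$ is undecidable. More generally,
let $\mathcal{I}$ be any class of interpretations that contains the linear
ones. Whether some member of $\mathcal{I}$ orients a given rule over $\xF$ is
undecidable
\begin{enumerate}
\item for rules with two variables, and
\item for ground rules, provided there is a number $d$ such that every member
of $\mathcal{I}$ is positive or has degree at most $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Orientability of $\xR$ by a member of $\mathcal{I}$ follows from (d) and
implies (e). Under the proviso, orientability of $\xR_0$ follows from (b) and
implies (c). So both are equivalent to (a), and Lemma~\ref{lem:pos} applies.
\end{proof}

The Knuth--Bendix order with subterm coefficients, shown to have an undecidable
orientation problem in~\cite{MMT24}, is covered as well. Its weight function is
a linear interpretation under which all ground terms have positive value.
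By~$(*)$ the two sides of $\xR_0$ never have the same weight, so the weights
alone decide the comparison. Hence such an order orients the ground rule of
$\xR_0$ if and only if (a) holds.

For linear interpretations the reduction loses nothing in the number of
unknowns.

\begin{corollary}\label{cor:exact}
Let $\xF$ contain a constant and have total arity $n$. Linear termination of a
single ground rule over $\xF$ is Turing equivalent to $\Pos(n)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives one reduction. For the other one, let
$v \in \NN_+^n$ denote the tuple of all slopes. By induction, the value of a
ground term is a linear form in the constant parts whose coefficients are
polynomials in $v$. So for a ground rule $\ell \to r$ we can compute
polynomials $P_g \in \ZZ[X_1,\dots,X_n]$ with
$[\ell] - [r] = \sum_{g \in \xF} P_g(v)\,g_0$. This sum is positive for some
choice of the $g_0 \in \NN$ if and only if $P_g(v) > 0$ for some $g$. Hence
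$|\xF|$ instances of $\Pos(n)$ decide the question.
\end{proof}

\section{Polynomial Termination with a Single Binary Symbol}
\label{sec:binary}

A linear interpretation of a small signature has only a few slopes. Without a
degree bound, however, a single polynomial in two variables can store any
number of unknowns in its exponents. We retrieve them by a different choice of
probes. The rest of the construction is unchanged.

\begin{definition}\label{def:binary}
Let $Q \in \ZZ[X_1,\dots,X_n]$ with $n \ge 1$. For $1 \le i \le n$ define
\[
C_0 = \fa(y,x) \qquad\quad C_i = \fa(x,C_0^{\,i}) \qquad\quad
B_i(X) = X^{n+2} - 2\sum_{j=1}^{i-1} X^j + iX^i
\]
and let
\[
P = 1 - Q\bigl(X_1 - B_1(X_0),\dots,X_n - B_n(X_0)\bigr)^2
\]
In this section $\xR$ and $\xR_0$ are the systems of Definition~\ref{def:rule}
for this polynomial $P$, the $n+1$ probes $C_0,\dots,C_n$ and $d = 1$.
\end{definition}

\begin{theorem}\label{thm:binary}
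The \textup{TRS} $\xR$ is polynomially terminating if and only if $Q$ has a
zero in $\ZZ^n$. If $\xF$ contains a constant, this is also equivalent to
$\xR_0$ being oriented by a positive interpretation.
\end{theorem}

\begin{proof}
If either system is oriented as stated, then $P$ is positive at an integer
point by Lemma~\ref{lem:transfer}. Hence $Q$ has an integer zero.

Conversely, let $Q(w_1,\dots,w_n) = 0$. Choose an integer
$\gamma \ge \max(3,n,2|w_1|,\dots,2|w_n|)$ and put
\[
e_i = \gamma^{n+2} - 2\sum_{j=1}^{i-1} \gamma^j + w_i
\qquad (1 \le i \le n)
\]
Then $e_i \ge \gamma^{n+2} - 2\gamma^n \ge \gamma^{n+1}$. For $1 \le j < n$ we
have $e_j - e_{j+1} = 2\gamma^j + w_j - w_{j+1}$ and thus
\begin{equation}\label{eq:concave}
\gamma^j \le e_j - e_{j+1} \le \gamma^{j+1}
\end{equation}
Consider the positive interpretation with
\[
\ff_\NN(x_1,\dots,x_k) = 1 + x_1 + \cdots + x_k + x_2^\gamma
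+ \sum_{j=1}^n x_1^{e_j} x_2^{\,j}
\]
in which every other symbol is interpreted as the sum of its arguments. Let
$\eta \in \NN_+$. Since $e_1 > \cdots > e_n > 1$ we have $\alpha = e_1$ and
$c_\alpha(x_2) = x_2$, so $\beta = 1$. Moreover $\mu(C_0) = \gamma$. As there
is no cancellation, $\mu(C_i)$ for $i \ge 1$ is the maximum of $\gamma^{i+1}$
and the numbers $e_j + j\gamma^i$ for $1 \le j \le n$. By~\eqref{eq:concave}
these numbers increase weakly up to $j = i$ and decrease weakly afterwards.
Since $e_i \ge \gamma^{i+1}$ we obtain
\[
\mu(C_i) = e_i + i\gamma^i = B_i(\gamma) + w_i
\]
Hence $P(\mu(C_0),\dots,\mu(C_n)) = 1$ and $\eta$ is successful. By
Lemma~\ref{lem:transfer}(1) the interpretation orients $\xR$ and $\xR_0$.
\end{proof}

Since it is undecidable whether $Q$ has an integer zero~\cite{M70}, we obtain
the following result. It applies to every finite signature with a symbol of
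arity at least two (and a constant, for the second statement). We state it for
the smallest ones.

\begin{corollary}
Polynomial termination over $\NN$ is undecidable for a single rule built from
one binary symbol and two variables. Termination by a positive interpretation
is undecidable for a single ground rule built from one binary symbol and one
constant. \qed
\end{corollary}

\section{Ground Systems and Unrestricted Interpretations}
\label{sec:ground}

The proviso in Corollary~\ref{cor:main}(2) cannot be omitted. With negative
coefficients and unbounded degree, a polynomial can be raised at one point
without being changed at the points that are not above it. For ground systems
only the order of finitely many values then matters. In this section the
signature is arbitrary and part of the input.

\begin{definition}
Let $T$ be the set of subterms of the two sides of the rules of a finite ground
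TRS. A strict total order $\succ$ on $T$ is \emph{suitable} if
\begin{enumerate}
\item $\ell \succ r$ for every rule $\ell \to r$,
\item $g(u_1,\dots,u_k) \succ u_i$ for all $g(u_1,\dots,u_k) \in T$ and all
$i$, and
\item $g(u_1,\dots,u_k) \succ g(w_1,\dots,w_k)$ whenever these are distinct
terms in $T$ and $u_i \succeq w_i$ for all $i$.
\end{enumerate}
\end{definition}

These are the conditions that a total simplification order imposes on $T$.
Johann and Socher-Ambrosius~\cite{JS93} showed that satisfiability of
constraints over such orders is NP-complete. What we add is that polynomial
interpretations realize every suitable order. We also include a short hardness
proof for a single rule.

\begin{theorem}\label{thm:ground}
A finite ground \textup{TRS} is polynomially terminating over $\NN$ if and only
if it admits a suitable order. This property is \textup{NP}-complete, also for
single rules.
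\end{theorem}

\begin{proof}
For the only-if direction, compare the terms in $T$ by their values, and break
ties by a lexicographic path order with a total precedence. The latter is total
on ground terms, closed under contexts and has the subterm property. Condition
1 is immediate and condition 2 follows from~\eqref{eq:sum}. In condition 3 we
have $[u_i] \ge [w_i]$ for all $i$. If one of these inequalities is strict then
strict monotonicity applies. Otherwise the two terms have the same value and
the path order compares them as required.

For the if direction let $\tau_1 \prec \cdots \prec \tau_N$ be the elements of
$T$. We start by interpreting every symbol as the sum of its arguments. In step
$j$ we modify the interpretation so that $[\tau_1] < \cdots < [\tau_j]$. Let
$\tau_j = g(u_1,\dots,u_k)$ and $n_i = [u_i]$. By condition 2 the terms $u_i$
are among $\tau_1,\dots,\tau_{j-1}$. The polynomial
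\[
\pi = \prod_{i=1}^k x_i(x_i - 1)\cdots(x_i - n_i + 1)
\]
is non-negative and weakly monotone on $\NN^k$, and it is non-zero there
exactly if $x_i \ge n_i$ for all $i$. Adding a positive integer multiple of
$\pi$ to $g_\NN$ therefore yields an interpretation again. This does not change
the values of $\tau_1,\dots,\tau_{j-1}$. Indeed, the least of these terms to
change its value would have the form $g(w_1,\dots,w_k)$ with $[w_i] \ge [u_i]$
for all $i$. As the values of $\tau_1,\dots,\tau_{j-1}$ are increasing, this
gives $w_i \succeq u_i$ for all $i$, and so $g(w_1,\dots,w_k) \succ \tau_j$ by
condition 3, a contradiction. A large enough multiple of $\pi$ makes $[\tau_j]$
exceed all earlier values. After step $N$ the rules are oriented, by
condition 1.

A suitable order can be guessed and checked in polynomial time. For hardness
take a propositional formula in conjunctive normal form with $m \ge 1$
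non-empty clauses. Regard all its variables and their negations as constants
$L_1,\dots,L_k$, and let $\ell = \mathsf{h}(L_1,\dots,L_k)$. Let $r_j$ be
obtained from $\ell$ by simultaneously replacing each literal $L$ of the $j$-th
clause by its complement $\bar L$, and let $r = \mathsf{g}(r_1,\dots,r_m)$.

Given a suitable order for $\ell \to r$, declare $L$ true if $L \succ \bar L$.
If the $j$-th clause were false then $r \succ r_j \succ \ell$ by conditions 2
and 3, contradicting condition 1. Conversely, given a satisfying assignment,
list the false literals first, then the true literals, then the distinct terms
$r_j$ in the lexicographic order of their arguments, then $r$, and finally
$\ell$. Conditions 1 and 2 are clear, and so is condition 3 for two terms $r_i$
and $r_j$. It also holds for $r_j$ and $\ell$, because in $r_j$ some true
literal has been replaced by a smaller one.
\end{proof}

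In~\cite{MMT23} linear termination is shown to be undecidable even when the
given rule is known to be polynomially terminating. This too carries over to
ground rules.

\begin{corollary}
Linear termination is undecidable for polynomially terminating single ground
rules over a fixed signature.
\end{corollary}

\begin{proof}
Given a ground rule, first decide polynomial termination using
Theorem~\ref{thm:ground}. A negative answer excludes linear termination. So an
algorithm for the remaining rules would contradict Corollary~\ref{cor:main}.
\end{proof}

\end{document}
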